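\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\err}{\mathtt{err}}
\newcommand{\Prune}{\texttt{Prune}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\Large Fast and slightly robust covariance estimation by greedy deletion}\\[.4cm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

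\begin{abstract}
Draw $n$ independent points from a centered distribution on $\R^d$ with covariance $\Sigma$, and let an adversary replace $\eps n$ of them. \citet{DHK25} showed that for subgaussian data with $n=\widetilde\Omega(d)$ and $\eps=\widetilde O(d^{-1/2})$, one can estimate $\Sigma$ to relative operator error $1/2$ in time $O((n+d)^{\omega+1/2})$. We give a short proof through a simpler estimator. After a standard leverage filter, it deletes a point if the $\eps n$ largest magnitudes in its row of the hat matrix have too large a sum. The analysis rests on Gershgorin's theorem, a Pythagorean identity, a telescoping determinant and a union bound. It uses no sample splitting, eigenvectors or martingales, and it also recovers their subgaussian error rate and their heavy-tailed theorem. An appendix gives a short proof of the guarantee for their original algorithm.
\end{abstract}

\section{Introduction}
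\subsection{Problem formulation}

The clean sample $\cZ=(Z_1,\dots,Z_n)$ is drawn i.i.d.\ from a distribution $P$ on $\R^d$ with mean zero and unknown, possibly singular, covariance $\Sigma$. We observe an \emph{$\eps$-contamination} $\cX=(x_1,\dots,x_n)$, where $\eps>0$: an adversary who sees $\cZ$ changes at most $\eps n$ points. The relative operator error of an estimate is
\[
\err(\hS,\Sigma)=\inf\{\eta\ge0 : (1-\eta)\hS\preceq\Sigma\preceq(1+\eta)\hS\}.
\]
Time means exact arithmetic operations, and $\omega>2$ is an exponent for which $n\times n$ matrices can be multiplied in time $O(n^\omega)$. We prove the main theorem of \citet{DHK25} and its heavy-tailed companion, with the logarithms made explicit.

\begin{definition}[Hypercontractive subgaussian]\label{def:subg}
$P$ is $\sigma^2$-hypercontractive subgaussian if $\log\E e^{v\cdot Z}\le\sigma^2v^T\Sigma v/2$ for every $v$.
\end{definition}

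\begin{theorem}\label{thm:subg}
For each $\sigma$ there are $K,c>0$ with the following property. If $P$ satisfies Definition~\ref{def:subg}, $n\ge Kd\log(2d)$ and $\eps\le cd^{-1/2}/\log(2d)$, then an algorithm running in time $O((n+d)^{\omega+1/2})$ on $\cX$ returns $\hS$ with $\err(\hS,\Sigma)\le1/2$ with probability at least $3/4$.
\end{theorem}

\begin{definition}[Moment bounded]\label{def:mom}
$P$ has $k$-th moments bounded by $\mu$ if $\E|v\cdot Z|^k\le\mu^k(v^T\Sigma v)^{k/2}$ for every $v$.
\end{definition}

\begin{theorem}\label{thm:heavy}
For each $\mu$ there are $K,c>0$ such that the conclusion of Theorem~\ref{thm:subg} holds if $P$ satisfies Definition~\ref{def:mom} with $k\ge4$, $n\ge Kd\log(2d)$ and $\eps\le cd^{-1/2-1/k}/\log^2(2d)$.
\end{theorem}

The original proof ensures that each step deletes more contaminated than clean points on average. Its estimator splits the sample, matches suspicious pairs within each half, computes a top eigenvector of the matched points, and filters randomly along it. We drop this requirement. Our estimator may delete far more clean points than contaminated ones, and a determinant bounds their total number.

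Section~\ref{sec:alg} gives the estimator. Section~\ref{sec:good} states what we need from the clean data, and Section~\ref{sec:analysis} analyzes the estimator under that condition. Sections~\ref{sec:subg} and~\ref{sec:heavy} choose parameters for the two families. In particular, Corollary~\ref{cor:subg} recovers the quantitative form of Theorem~\ref{thm:subg}. For heavy tails we prove Theorem~\ref{thm:heavy} without tracking a finer rate. Section~4 of \citet{DHK25} also states a guarantee specific to their algorithm. We do not use it, but Appendix~\ref{app:orig} gives it a short proof as well.

\subsection{Related work}

Efficient robust estimation in high dimensions began with \citet{DKKLMS16} and \citet{LRV16}; the book of \citet{DK23} covers the filtering method that followed. In relative operator norm, \citet{DHPT24} nearly match known computational lower bounds using Sum-of-Squares programs, whose runtime is a much larger polynomial than the one above. They also record as folklore that pairwise inner products certify resilience when $\eps\ll d^{-1/2}$. Our Gershgorin step is that certificate. \citet{RH24} use related sums of the largest entries in rows of a Gram matrix to audit regressions.

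The closest work is \citet{DHK25}, which contains the only earlier proof of Theorems~\ref{thm:subg} and~\ref{thm:heavy} that we know. We take several ideas from it: testing covariance-normalized inner products, measuring the adversary's influence on clean points by a trace, taking a union bound over deleted sets, and counting the long heavy-tailed points that survive a leverage filter. What we add is Lemmas~\ref{lem:pyth} and~\ref{lem:det}, which let a single trace pay for all deletions, and the reverse exposure in Lemma~\ref{lem:quiet}, which replaces sample splitting. Iterated leverage filtering appears in \citet{DV04}, \citet{BHS23} and \citet{DHK23}. Our implementation uses lazy elimination as in \citet{BH74} and \citet{MS04}.

\subsection{Notation}

\paragraph{Sets and covariances}
For $R\subseteq[n]$, put $A(\cX_R)=\sum_{i\in R}x_ix_i^T$, omitting $R$ when it is $[n]$. We write $\dagger$ for the pseudoinverse and $\norm{\cdot}$ for Euclidean and operator norms. Throughout, $n\ge8$, and $m\le n$ and $N\le n/2$ are positive integers.

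\paragraph{Hat matrices}
The \emph{hat matrix} $H=H(\cX_R)\in\R^{n\times n}$ has entries $H_{ij}=x_i^TA(\cX_R)^\dagger x_j$ for $i,j\in R$ and zeros elsewhere. It is an orthogonal projection of the same rank as $A(\cX_R)$, and invertible linear maps of the data leave it unchanged. The \emph{leverage} and \emph{score} of $i$ are
\[
h_i(\cX_R)=H_{ii},\qquad s_i(\cX_R)=\max_{|J|\le m}\sum_{j\in J}|H_{ij}|.
\]

\section{Algorithm description}\label{sec:alg}

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{Greedy deletion (\Prune)}
\KwIn{Dataset $\cX$, positive integers $m$ and $C$, thresholds $\ell,\rho>0$}
$R\leftarrow[n]$\;
\textbf{repeat} $m$ times: $R\leftarrow\{i\in R : h_i(\cX_R)\le\ell\}$\label{line:lev}\;
Draw a sequence $\pi$ of $Cmn$ independent uniform indices from $[n]$\;
\textbf{for} each term $i$ of $\pi$ in order: delete $i$ from $R$ if $s_i(\cX_R)>\rho$\label{line:probe}\;
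\Return{$\hS=A(\cX_R)/n$}
\end{algorithm}

We call the terms of $\pi$ \emph{probes}, and treat $C$ as a constant. To see why \Prune{} works, suppose that $m=\eps n$ points are contaminated. Once all remaining contaminated points have scores at most $\rho$, Gershgorin's theorem shows that they supply at most a $\rho$ fraction of the variance in any direction. So the only danger is deleting too many clean points.

Without contamination, a clean point rarely has score above $\rho/2$. To raise such a score to $\rho$, the contamination must lower the point's leverage by $\rho^2/(4m)$ (Lemma~\ref{lem:pyth}). Over all clean deletions, these losses sum to at most $m$ (Lemma~\ref{lem:det}). The adversary therefore causes $O(m^2/\rho^2)$ clean deletions. For constant $\rho$, this is $o(n)$ when $\eps\ll n^{-1/2}$. Line~\ref{line:lev} serves to replace $n^{-1/2}$ by $d^{-1/2}$ when $n\gg d$, and to handle heavy tails.

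Each deletion is a rank-one update of the hat matrix. Batching these updates gives the following bound, proved in Appendix~\ref{app:time}.

\begin{lemma}\label{lem:time}
On every input, \Prune{} runs in time $O(m(n+d)^\omega)$.
\end{lemma}

\section{Properties of a good dataset}\label{sec:good}

Fix the probes $\pi$. A \emph{history} consists of a set $G\subseteq[n]$ with $|G|\ge n-N$ and a subsequence $i_1,\dots,i_N$ of $\pi$ whose terms are distinct elements of $G$. Write $G_t=G\setminus\{i_1,\dots,i_{t-1}\}$ for $1\le t\le N+1$. Step $t$ is \emph{quiet} if $s_{i_t}(\cZ_{G_t})\le\rho/2$.

\begin{definition}[Good dataset]\label{def:good}
The dataset $\cZ$ is $(N,\alpha)$-good for $\pi$ if
\begin{enumerate}
\item[(a)] $A(\cZ_S)\succeq(1-\alpha)A(\cZ)$ whenever $|S|\ge n-2N$; and
\item[(b)] every history has at least $N/\log n$ quiet steps.
\end{enumerate}
\end{definition}

Property (a) is the usual resilience condition. One lemma gives (b) for both families of distributions.

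\begin{lemma}\label{lem:quiet}
Let $k\ge2$, and let $Z_1,\dots,Z_n$ be independent with $\norm{Z_i}\le b$ and $\E|v\cdot Z_i|^k\le\mu^k$ for unit vectors $v$. Suppose that
\begin{equation}\label{eq:rho1}
\rho\ge900C\bigg(\frac{b^2}{n}+\frac{\mu bm}{n}\Big(\frac{n^5}{N^4}\Big)^{1/k}\bigg).
\end{equation}
Then, for each $\pi$, there is probability at most $e^{-N}$ that property (b) fails while
\begin{equation}\label{eq:floor}
A(\cZ_S)\succeq(n/2)I\quad\text{for all }|S|\ge n-2N.
\end{equation}
\end{lemma}

\begin{proof}
Fix a history and reveal its points in reverse order. Let $F_t$ be the event that $A:=A(\cZ_{G_{t+1}})\succeq(n/2)I$ and step $t$ is not quiet. Condition on the points in $G_{t+1}$. They determine $F_{t+1},\dots,F_N$ and are independent of $Z_i$, where $i=i_t$. If $A\succeq(n/2)I$, the Sherman--Morrison formula gives the entries of $H=H(\cZ_{G_t})$ as
\[
H_{ij}=\frac{Z_i^TA^{-1}Z_j}{1+Z_i^TA^{-1}Z_i},\qquad j\in G_t.
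\]
Hence $H_{ii}\le2b^2/n\le\rho/4$, and conditionally $\E|H_{ij}|^k\le(2\mu b/n)^k$ for $j\ne i$. By H\"older's inequality, $F_t$ requires $m^{k-1}\sum_{j\ne i}|H_{ij}|^k>(\rho/4)^k$. By Markov's inequality and \eqref{eq:rho1}, its conditional probability is at most
\[
\frac nm\Big(\frac{8\mu bm}{n\rho}\Big)^k\le\frac{q^2}{m},\qquad\text{where }q=\frac{N^2}{110Cn^2}.
\]
Thus any $r$ specified events $F_t$ all occur with probability at most $(q^2/m)^r$.

If \eqref{eq:floor} holds and (b) fails, then more than $N-N/\log n\ge N/2$ of these events occur in some history. There are at most $(en/N)^N$ sets $G$, $(eCmn/N)^N$ subsequences and $2^N$ sets of steps. Since $m^{1/\log n}\le e$, the total probability is at most
\[
\Big(\frac{2e^2Cmn^2}{N^2}\Big)^N\Big(\frac{eq}{m}\Big)^N=\Big(\frac{2e^3}{110}\Big)^N\le e^{-N}.\qedhere
\]
\end{proof}

\section{Analysis of \Prune{} for contaminated good data}\label{sec:analysis}

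\begin{theorem}\label{thm:prune}
Fix $\cX$ and $\cZ$. Suppose that the set left by Line~\ref{line:lev} is a disjoint union $G\cup B$, where the datasets agree on $G$ and
\[
|G|\ge n-N,\qquad|B|\le m,\qquad\sum_{j\in B}h_j(\cX_{G\cup B})\le\Lambda.
\]
Let $0\le\alpha\le1/2$ and assume
\begin{equation}\label{eq:rho2}
\rho^2\ge\frac{8\alpha m\Lambda\log n}{N}.
\end{equation}
Then
\begin{enumerate}
\item $(1-\rho)\hS\preceq A(\cZ)/n$ with probability at least $1-1/C$ over $\pi$; and
\item $\hS\succeq(1-\alpha)A(\cZ)/n$ whenever $\cZ$ is $(N,\alpha)$-good for $\pi$.
\end{enumerate}
When both inequalities hold, $\err(\hS,A(\cZ)/n)\le\max\{\rho,2\alpha\}$.
\end{theorem}

\subsection{Analysis of the deletions}

The first lemma shows that added points can raise a score only by lowering the corresponding leverage.

\begin{lemma}\label{lem:pyth}
If $i\in G\subseteq R$, then $\big(s_i(\cX_R)-s_i(\cX_G)\big)^2\le m\big(h_i(\cX_G)-h_i(\cX_R)\big)$.
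\end{lemma}

\begin{proof}
Let $u$ and $w$ be the $i$-th rows of $H(\cX_R)$ and $H(\cX_G)$. These matrices are projections, so $\norm u^2=h_i(\cX_R)$ and $\norm w^2=h_i(\cX_G)$. Moreover,
\[
u\cdot w=x_i^TA(\cX_R)^\dagger A(\cX_G)A(\cX_G)^\dagger x_i=h_i(\cX_R).
\]
Therefore $\norm{u-w}^2=h_i(\cX_G)-h_i(\cX_R)$. The sum of the $m$ largest absolute coordinates is a norm bounded by $\sqrt m\norm{\cdot}$, which gives the claim.
\end{proof}

In particular, adding points never increases a leverage. Consequently,
\begin{equation}\label{eq:survive}
\text{if $h_i(\cX_S)\le\ell$ for all $i\in S$, then all of $S$ survives Line~\ref{line:lev}.}
\end{equation}
The second lemma bounds the total loss of leverage along any sequence of deletions.

\begin{lemma}\label{lem:det}
Let $G$ and $B$ be disjoint, let $i_1,\dots,i_N\in G$ be distinct, and put $G_t=G\setminus\{i_1,\dots,i_{t-1}\}$. If $A(\cX_{G_{N+1}})\succeq(1-\alpha)A(\cX_G)$ with $0\le\alpha<1$, then
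\[
\sum_{t=1}^N\big(h_{i_t}(\cX_{G_t})-h_{i_t}(\cX_{G_t\cup B})\big)\le\frac{\alpha}{1-\alpha}\sum_{j\in B}h_j(\cX_{G\cup B}).
\]
\end{lemma}

\begin{proof}
Let $\Delta=A(\cX_B)$ and $M_t=A(\cX_{G_t})+\lambda I$ with $\lambda>0$. The function
\[
\Phi(M)=\log\det(M+\Delta)-\log\det M=\log\det(I+\Delta^{1/2}M^{-1}\Delta^{1/2})
\]
is decreasing in the semidefinite order. For $x=x_{i_t}$, set $p_t=x^TM_t^{-1}x$ and $q_t=x^T(M_t+\Delta)^{-1}x$, so that $0\le q_t\le p_t<1$. The identity $\det(M-xx^T)=(1-x^TM^{-1}x)\det M$ gives
\[
\Phi(M_{t+1})-\Phi(M_t)=\log(1-q_t)-\log(1-p_t)\ge p_t-q_t.
\]
Sum over $t$. Using $M_{N+1}\succeq(1-\alpha)M_1$ and then concavity of $\log\det$,
\begin{align*}
\sum_t(p_t-q_t)&\le\Phi((1-\alpha)M_1)-\Phi(M_1)\\
&=\log\det\Big(M_1+\frac{\Delta}{1-\alpha}\Big)-\log\det(M_1+\Delta)
\le\frac{\alpha}{1-\alpha}\tr\big((M_1+\Delta)^{-1}\Delta\big).
\end{align*}
Letting $\lambda\downarrow0$ turns each quadratic form into the corresponding leverage.
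\end{proof}

\subsection{Proof of Theorem~\ref{thm:prune}}

For the first claim, suppose that at some moment in Line~\ref{line:probe} every point of $B\cap R$ has score at most $\rho$. Since $|B|\le m$, the Gram matrix of the vectors $A(\cX_R)^{\dagger/2}x_j$, $j\in B\cap R$, has absolute row sums at most $\rho$. Gershgorin's theorem bounds its norm by $\rho$. Thus $A(\cX_{B\cap R})\preceq\rho A(\cX_R)$, and
\[
(1-\rho)A(\cX_R)\preceq A(\cX_{G\cap R})\preceq A(\cZ).
\]
The inequality $(1-\rho)A(\cX_R)\preceq A(\cZ)$ persists as $R$ shrinks. Until such a moment, each probe deletes a point of $B$ with conditional probability at least $1/n$. The expected number of probes before it is therefore at most $mn$. By Markov's inequality, all $Cmn$ probes precede it with probability at most $1/C$.

For the second claim, property (a) reduces the task to showing that fewer than $N$ points of $G$ are deleted. Otherwise $G$ and the first $N$ such deletions form a history. Just before $i_t$ is deleted, $G_t\subseteq R\subseteq G_t\cup B$ and $s_{i_t}(\cX_R)>\rho$. If step $t$ is quiet, Lemma~\ref{lem:pyth} gives
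\[
h_{i_t}(\cX_{G_t})-h_{i_t}(\cX_{G_t\cup B})\ge h_{i_t}(\cX_{G_t})-h_{i_t}(\cX_R)>\frac{\rho^2}{4m}.
\]
At other steps the left side is nonnegative. By (b) and \eqref{eq:rho2}, its sum over $t$ exceeds $N\rho^2/(4m\log n)\ge2\alpha\Lambda$. By (a) and Lemma~\ref{lem:det}, the same sum is at most $2\alpha\Lambda$, a contradiction. \qed

\section{Performance of \Prune{} for hypercontractive subgaussians}\label{sec:subg}

In this section and the next we use linear invariance to make $\Sigma$ the identity $I$ on its range. Statements about clean points are read in that subspace. Contaminated points may lie outside it, as Section~\ref{sec:analysis} allows. Note that $\sigma,\mu\ge1$ without loss of generality.

\begin{corollary}\label{cor:subg}
Let $P$ satisfy Definition~\ref{def:subg}, let $\delta\in(0,1)$, and put $D=\lceil d+\log(n/\delta)\rceil$. Suppose $n\ge K_0\sigma^4D$ and $\sigma^2\eps\log(e/\eps)\le1/K_0$, where $\eps\le1$ and $K_0$ is a large universal constant. With $m=\lceil\eps n\rceil$ and suitable $\ell,\rho$ depending only on $n,d,\eps,\sigma,\delta,C$, the output of \Prune{} satisfies
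\[
\err\big(\hS,A(\cZ)/n\big)=O(\sigma^2\log n)\cdot\big(\eps\sqrt D+D/n\big)
\]
with probability at least $1-\delta-1/C$.
\end{corollary}

\citet[Section 5]{DHK25} assume $D\lesssim d$ and obtain this bound with the larger term $\sqrt{d/n}$ in place of $d/n$. Our condition on $\eps$ holds whenever their error bound is below a small constant.

\begin{proof}
Take $N=m+D$. Apply the standard covariance bound (Lemma~\ref{lem:cov}) to the whole sample with $u=\log(12/\delta)$, and to every subset of size $r\in\{1,2N\}$ with $u=r\log(en/r)+\log(12/\delta)$. With probability at least $1-\delta/2$,
\begin{equation}\label{eq:conc}
\norm{A(\cZ)/n-I}\le O(\sigma^2\sqrt{D/n})\le\tfrac14,\qquad
\max_i\norm{Z_i}\le b,\qquad
\max_{|T|\le2N}\norm{A(\cZ_T)}\le\tfrac34\alpha n,
\end{equation}
where $b^2\asymp\sigma^2D$ and $\alpha\asymp\sigma^2(N/n)\log(en/N)$. We have $\alpha\lesssim\sigma^2\eps\log(e/\eps)+\sigma^2\sqrt{D/n}$, so $\alpha\le1/3$ for large $K_0$. Thus \eqref{eq:conc} implies property (a) and \eqref{eq:floor}.

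Set $\ell=2b^2/n$. By \eqref{eq:floor} and \eqref{eq:survive}, the set $G$ of uncontaminated indices survives Line~\ref{line:lev}. Every pass that changes $R$ removes a contaminated point. After $m$ passes, either none remains or all leverages are at most $\ell$. In both cases we may take $\Lambda=m\ell$.

Finally, take $k=\log n$, so that the $k$-th moments are bounded by $\mu\lesssim\sigma\sqrt{\log n}$ and $(n^5/N^4)^{1/k}\le e^5$. Conditions \eqref{eq:rho1} and \eqref{eq:rho2} then hold if $\rho$ exceeds a constant multiple of
\[
\frac{\sigma^2(D+m\sqrt{D\log n})}{n}\qquad\text{and}\qquad\frac{\sigma^2m\sqrt D\log n}{n},
\]
respectively. So we may choose $\rho\asymp\sigma^2(\eps\sqrt D+D/n)\log n$, and then $\alpha\lesssim\rho$. Apply Lemma~\ref{lem:quiet} to the vectors $Z_i\ind{\norm{Z_i}\le b}$, which equal $Z_i$ on \eqref{eq:conc}. Property (b) holds outside a further event of probability $e^{-N}\le\delta/2$, and Theorem~\ref{thm:prune} finishes the proof.
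\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subg}]
Keep a uniformly random subsample of size $\lceil Kd\log(2d)\rceil$, and call this size $n$. Its clean counterpart is i.i.d. By Markov's inequality, its contamination rate is at most $20\eps$ with probability at least $0.95$. Apply Corollary~\ref{cor:subg} at this rate with $\delta=1/C=0.05$. Taking $K$ large and then $c$ small makes both its error bound and the first deviation in \eqref{eq:conc} smaller than any prescribed constant, uniformly in $d$. Hence $\err(\hS,\Sigma)\le1/2$ with probability at least $0.85$. Since $m=O(\sqrt d)$, Lemma~\ref{lem:time} gives the runtime.
\end{proof}

\section{Performance of \Prune{} for moment bounded data}\label{sec:heavy}

Now let $P$ satisfy Definition~\ref{def:mom} with $k\ge4$. The algorithm is unchanged, but we compare its output with the clipped sample $\bar\cZ$ given by $\bar Z_i=Z_i\ind{\norm{Z_i}\le b}$. Choose $K_1$ large in terms of $\mu$, then $K$ large in terms of both, and set
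\[
n=\lceil Kd\log(2d)\rceil,\quad b^2=K_1d,\quad N=\Big\lfloor\frac{n}{2\cdot10^4\mu^4}\Big\rfloor,\quad\ell=\frac{b^2}{6n},\quad m=\Big\lceil\frac{2\eps n}{\ell}\Big\rceil.
\]
Appendix~\ref{app:heavy} proves the following two lemmas.

\begin{lemma}\label{lem:heavyres}
With probability at least $0.98$, we have $0.95nI\preceq A(\bar\cZ_S)\preceq1.05nI$ for all $|S|\ge n-2N$.
\end{lemma}

\begin{lemma}\label{lem:heavylev}
Suppose $\eps n\le N/2$. On the event of Lemma~\ref{lem:heavyres}, and outside a further event of probability $0.02$, Line~\ref{line:lev} leaves a disjoint union $G\cup B$ with $|G|\ge n-N$, $|B|\le m$ and $x_i=\bar Z_i$ on $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Subsample as before, replacing $\eps$ by $20\eps$. For $c$ small in terms of $K$, we have $m\le2d^{1/2-1/k}$. This gives the runtime and also $\eps n\le m\le N/2$. Take $\alpha=\rho=0.1$ and $C=20$. Leverages are at most one, so we may take $\Lambda=m$. Up to factors depending only on $\mu$, the right sides of \eqref{eq:rho1} and \eqref{eq:rho2} are at most
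\[
\frac{b^2}{n}+bmn^{1/k-1}\le\frac{3b}{\sqrt n}\qquad\text{and}\qquad\frac{m^2\log n}{n}\le\frac{4d\log n}{n}.
\]
Both tend to zero as $K\to\infty$, uniformly in $d$, so both conditions hold. Lemmas~\ref{lem:quiet} and~\ref{lem:heavyres} show that $\bar\cZ$ is good. Lemma~\ref{lem:heavylev} and Theorem~\ref{thm:prune} then give $0.85\Sigma\preceq\hS\preceq1.17\Sigma$. The total failure probability is at most $0.14+e^{-N}<1/4$.
\end{proof}

\appendix

\section{Helper lemmas}

We use three standard concentration bounds. Theorem~\ref{thm:subg} needs only the first.

\begin{lemma}[{\citealp[Theorem 4.6.1 and Proposition 2.5.2]{V18}}]\label{lem:cov}
Let $Z_1,\dots,Z_r$ be i.i.d.\ and satisfy Definition~\ref{def:subg} with $\Sigma=I$. For $u\ge0$, with probability at least $1-2e^{-u}$,
\[
\Big\|\sum_{i=1}^rZ_iZ_i^T-rI\Big\|\lesssim\sigma^2\big(\sqrt{r(d+u)}+d+u\big).
\]
Also, $(\E|v\cdot Z_1|^k)^{1/k}\lesssim\sigma\sqrt k$ for unit vectors $v$ and $k\ge1$.
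\end{lemma}

\begin{lemma}[{Matrix Chernoff; \citealp[Theorem 1.1]{Tropp12}}]\label{lem:chernoff}
Let $Y_1,\dots,Y_n\in\R^d$ be independent with $\norm{Y_i}\le b$ and $\E Y_iY_i^T\preceq I$. For $\eta\in[0,1]$, we have $\P(\norm{\sum_iY_iY_i^T}>(1+\eta)n)\le d\exp(-\eta^2n/(3b^2))$.
\end{lemma}

\begin{lemma}[{Symmetrization and contraction; \citealp[Lemma 6.3 and Theorem 4.12]{LT91}}]\label{lem:contract}
Let $Y_1,\dots,Y_n$ be i.i.d.\ with $\E\norm{Y_1}^2\le d$, and let $\phi$ be $L$-Lipschitz with $\phi(0)=0$. Then
\[
\E\sup_{\norm v=1}\Big|\frac1n\sum_i\phi(v\cdot Y_i)-\E\phi(v\cdot Y_1)\Big|\le4L\sqrt{d/n}.
\]
\end{lemma}

\section{Proof of Lemma~\ref{lem:time}}\label{app:time}

A hat matrix equals $Y(Y^TY)^{-1}Y^T$, where $Y$ is a column basis of the matrix with rows $x_i^T\ind{i\in R}$. Finding a basis and inverting take time $O((n+d)^\omega)$ \citep{BH74,IMH82}. We compute $H$ this way for each pass of Line~\ref{line:lev} and before each block of $n$ probes. It remains to process a block in time $O(n^\omega)$.

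Given the current row $i$, linear-time selection computes its score in time $O(n)$. If $i$ is deleted and $H_{ii}<1$, Sherman--Morrison shows that each surviving entry $H_{jj'}$ changes by $H_{ij}H_{ij'}/(1-H_{ii})$. If $H_{ii}=1$, then $x_i$ lies outside the span of the other points and no surviving entry changes. Entries at deleted indices are ignored.

To process $2r$ probes given their current rows, first process the initial $r$ recursively and record their rank-one updates. Apply these to the rows of the remaining $r$ probes with one $(r\times r)$-by-$(r\times n)$ product, and recurse on those probes. The cost satisfies $T(2r)=2T(r)+O(nr^{\omega-1})$ with $T(1)=O(n)$. Padding the block to a power of two gives total cost $O(n^\omega)$. \qed

\section{Proofs for Section~\ref{sec:heavy}}\label{app:heavy}

We use only that $\E(v\cdot Z)^4\le\mu^4$ for unit $v$ and that $\P(\norm Z>t)\le d/t^2$.

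\subsection{Proof of Lemma~\ref{lem:heavyres}}

For large $K$, Lemma~\ref{lem:chernoff} gives the upper bound with probability $0.99$. For the lower bound, let $\kappa=10\mu^2$ and $\phi(t)=\min\{t^2,\kappa^2\}$. For unit $v$ and large $K_1$,
\[
\E\phi(v\cdot\bar Z)\ge1-\E\big[(v\cdot Z)^2\big(\ind{|v\cdot Z|>\kappa}+\ind{\norm Z>b}\big)\big]\ge1-\frac{\mu^4}{\kappa^2}-\frac{\mu^2}{\sqrt{K_1}}\ge0.98.
\]
By Lemma~\ref{lem:contract} and Markov's inequality, with probability $0.99$ we have $\sum_i\phi(v\cdot\bar Z_i)\ge0.96n$ for all unit $v$. Removing $2N$ terms loses at most $2N\kappa^2\le0.01n$, and $t^2\ge\phi(t)$ gives the claim. \qed

\subsection{Proof of Lemma~\ref{lem:heavylev}}

Call $i$ \emph{long} if $\norm{Z_i}>b$, and let $U$ be the set of uncontaminated indices. Among the survivors of Line~\ref{line:lev}, let $B$ contain those that are long or contaminated, and let $G$ contain the rest.

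The expected number of $i$ with $\norm{Z_i}^2>b^2/12$ is at most $12n/K_1$. For large $K_1$, there are at most $N/2$ of them with probability $0.99$. Then $S=\{i\in U:\norm{Z_i}^2\le b^2/12\}$ has at least $n-N$ elements. Lemma~\ref{lem:heavyres} gives $h_i(\cX_S)\le2\norm{Z_i}^2/n\le\ell$ on $S$, so $S\subseteq G$ by \eqref{eq:survive}.

For long $i$, put $v=Z_i/\norm{Z_i}$ and $W_i=\sum_{j\ne i}(v\cdot Z_j)^2$. Given $Z_i$, Chebyshev's inequality bounds the probability of $W_i>2n$ by $\mu^4/n$. Each index is long with probability at most $1/K_1$. So, outside an event of probability $\mu^4/K_1\le0.01$, all long indices have $W_i\le2n$. For long $i\in U$, Cauchy--Schwarz then gives
\[
h_i(\cX_U)\ge\frac{(v\cdot Z_i)^2}{v^TA(\cX_U)v}\ge\frac{b^2}{b^2+2n}\ge2\ell.
\]
If such an index survives the first pass, then $h_i(\cX_U)-h_i(\cX)\ge\ell$. These differences are nonnegative on $U$. Because leverages sum to the rank,
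\[
\sum_{i\in U}\big(h_i(\cX_U)-h_i(\cX)\big)\le\sum_{i\notin U}h_i(\cX)\le\eps n.
\]
Therefore $|B|\le\eps n+\eps n/\ell\le m$. \qed

\section{A short analysis of the original algorithm}\label{app:orig}

This appendix is independent of the rest of the paper. It proves the theorem in Section~4 of \citet{DHK25} for their algorithm $\mathtt{ALG}$. Gershgorin's theorem replaces their anti-concentration and negative-correlation arguments, and one trace inequality condenses their count of matched clean points. The final supermartingale step is the standard one that they use.

Let $J_1,J_2$ be the halves of $[n]$, and write $R_a=R\cap J_a$, $\Sigma_R=A(\cX_R)/n$ and $\Sigma^\circ_R=A(\cZ_R)/n$. Here $x^TM^\dagger x=\infty$ if $x$ is outside the range of $M$. Their goodness assumption says that for each half $J$:
\begin{enumerate}
\item $Z_i^T(\Sigma_J^\circ)^\dagger Z_i\le b_{\sf norm}^2$ for all $i\in[n]$;
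\item after omitting at most $m_{\sf inner}$ exceptional indices, $|Z_i^T(\Sigma_J^\circ)^\dagger Z_j|\le b_{\sf inner}$ for all distinct $i,j\notin J$;
\item $\Sigma_J^\circ\preceq\frac34\Sigma_{[n]}^\circ$, and $\Sigma_F^\circ\preceq\alpha\Sigma_J^\circ$ for all $F\subseteq J$ with $|F|\le m_{\sf op}$.
\end{enumerate}
Abbreviate their thresholds by $\beta=t_{\sf norm}^2$, $\tau=t_{\sf inner}$ and $\theta=\eps\tau/(2e\log\beta)$. Starting from $R=[n]$, $\mathtt{ALG}$ repeats these steps:
\begin{enumerate}
\item[(i)] While some $i\in R$ has $x_i^T\Sigma_{R_a}^\dagger x_i>\beta$ for some $a$, delete it.
\item[(ii)] In each $R_a$, take a maximal family of disjoint pairs $i\ne j$ with $|x_i^T\Sigma_{R_{3-a}}^\dagger x_j|>\tau$. Let $S$ be the set of matched indices.
\item[(iii)] If $\Sigma_S\preceq\theta\Sigma_R$, return $\Sigma_R$.
\item[(iv)] Let $v$ be a top unit eigenvector of $\Sigma_R^{\dagger/2}\Sigma_S\Sigma_R^{\dagger/2}$, and put $w_i=(v^T\Sigma_R^{\dagger/2}x_i)^2$ for $i\in S$. Draw $\xi$ uniformly from $[0,1]$ and delete each $i\in S$ with $w_i\ge\xi\max_jw_j$.
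\end{enumerate}

Let $G$ and $B$ be the uncontaminated and contaminated indices. As in their proof, $T$ counts iterations until $\mathtt{ALG}$ returns or $|G\setminus R|+|B\cap R|$ exceeds $C\eps n$, where now $C$ is any positive number. We make explicit the nondegeneracy conditions $\cZ\ne0$, $0\le\alpha<1$ and $8\eps\tau<1$; the last keeps their denominator $1-8\eps\tau$ positive.

\begin{theorem}
Let $\cX$ be an $\eps$-contamination of a dataset $\cZ$ that is good in this sense. Assume
\begin{gather*}
\beta\ge\frac{b_{\sf norm}^2}{1-\alpha},\qquad\tau\ge2b_{\sf inner},\qquad\frac{\alpha}{1-\alpha}\le\frac\theta2,\qquad n\theta\ge3\beta,\\
m_{\sf op}\ge\max\{1+C,\ 1+72(1+C)\beta/\tau\}\,\eps n+4m_{\sf inner}.
\end{gather*}
With probability at least $1-1/C$, the output satisfies $(1-\alpha)\Sigma_{[n]}^\circ\preceq\Sigma_R\preceq(1-2\eps\tau)^{-1}\Sigma_{[n]}^\circ$. Moreover $\E T\le1+2\eps n/3$, which is at most $2\eps n$ when $\eps n\ge1$.
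\end{theorem}

The displayed assumptions are their conditions 2--5. The upper factor is smaller than their $(1+\alpha)/(1-8\eps\tau)$.

\begin{proof}
Averaging the norm bound over a half gives $\beta\ge2$. Hence $\theta\le\eps\tau/3$ and $\alpha\le1/4$. Consider an iteration up to time $T$, and let $f_a=|J_a\setminus(G\cap R)|$. Since $f_1+f_2\le(1+C)\eps n\le m_{\sf op}$,
\begin{equation}\label{eq:half}
\Sigma_{G\cap R_a}\succeq(1-\alpha)\Sigma_{J_a}^\circ,\qquad a=1,2.
\end{equation}
So step (i) deletes no clean point, and $\Sigma_R\succeq(1-\alpha)\Sigma_{[n]}^\circ$.

\emph{Accuracy on return.} By maximality in (ii) and Gershgorin's theorem, $\Sigma_{(B\cap R_a)\setminus S}\preceq(\beta/n+\eps\tau)\Sigma_{R_{3-a}}$. If (iii) returns, summing over $a$ gives
\[
\Sigma_{B\cap R}\preceq(\beta/n+\eps\tau+\theta)\Sigma_R\preceq2\eps\tau\Sigma_R.
\]
Thus $(1-2\eps\tau)\Sigma_R\preceq\Sigma_{G\cap R}\preceq\Sigma_{[n]}^\circ$.

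\emph{Few clean points are matched.} Put $W=\Sigma_{G\cap R_2}$, $V_1=\Sigma_{J_2}^\circ$ and $V_2=\Sigma_{R_2}$. For $r=1,2$, the form $Q_r=W^\dagger-V_r^\dagger$ is positive semidefinite on the range of $W$, which contains every $Z_i$. Also, $V_r-W$ is a sum of at most $f_2$ terms $yy^T/n$ with $y^TV_r^\dagger y\le\beta$. Therefore
\[
\tr(Q_rW)=\rank W-\tr(V_r^\dagger W)\le\tr\big(V_r^\dagger(V_r-W)\big)\le\beta f_2/n.
\]
Let $Q=Q_1+Q_2$. A matched pair of clean, nonexceptional indices in $R_1$ satisfies
\[
\tau\le2|Z_i^T(Q_1-Q_2)Z_j|\le Z_i^TQZ_i+Z_j^TQZ_j.
\]
Since $\Sigma_{J_1}^\circ\preceq3V_1\preceq4W$ by \eqref{eq:half}, there are at most $4n\tr(QW)/\tau\le8\beta f_2/\tau$ such pairs. The other half is symmetric. Including pairs with a contaminated or exceptional index,
\[
|G\cap S|\le\eps n+4m_{\sf inner}+16\beta(f_1+f_2)/\tau\le m_{\sf op}.
\]

\emph{Progress.} It follows that $\Sigma_{G\cap S}\preceq\alpha\Sigma_{[n]}^\circ\preceq(\theta/2)\Sigma_R$. In (iv), the clean points thus have total weight at most $n\theta/2$. The contaminated points have total weight more than $n\theta/2\ge3\beta/2$, and each weight is at most $\beta$. So the expected number of contaminated deletions exceeds both $3/2$ and the expected number of clean deletions.

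The first comparison gives $\E T\le1+2\eps n/3$. The second makes $|G\setminus R|+|B\cap R|$, stopped at $T$, a nonnegative supermartingale with initial value at most $\eps n$. By optional stopping and Markov's inequality, it exceeds $C\eps n$ at time $T$ with probability at most $1/C$. Otherwise $\mathtt{ALG}$ returns at time $T$ with the stated accuracy.
\end{proof}

\end{document}
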